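# Almost-Optimal Dynamic Personalized PageRank

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhang, Lofgren and Goel showed how to maintain personalized PageRank with error $\varepsilon$ and teleport probability $\alpha$ in a changing undirected graph. For all $n$ targets, their bound is $O(n/\alpha+1/(\alpha^2\varepsilon))$ amortized time per edge update. We reduce this to $1/(\alpha\varepsilon)$ times a subpolynomial factor. We prove that $\Omega(1/(\alpha\varepsilon))$ is necessary for explicit maintenance, and that push algorithms need $\Omega(1/(\alpha^2\varepsilon))$. We also remove the term linear in $n$ for directed graphs with random edge order. Finally, when an undirected graph only gains edges or only loses edges, we obtain constant amortized update time for every fixed source or target, up to a term independent of the number of updates.

## 1. Introduction

### The problem

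Fix $\alpha,\varepsilon\in(0,1)$ and put $\beta=1-\alpha$. Consider a random walk from $s$ that stops with probability $\alpha$ before each step. Let $\pi(s,t)$ be the probability that it stops at $t$.

Let $G_0,\dots,G_k$ be simple graphs on the same $n$ vertices, each obtained from the previous one by inserting or deleting an edge. Let $m=|E(G_0)|$. Unless stated otherwise, the graphs are undirected and have no isolated vertices.

Write $A$ for the adjacency matrix, $d$ for the degree vector, $D=\operatorname{diag}(d)$, and $M=D-\beta A$. The matrix of values $\pi(s,t)$ is $\alpha M^{-1}D$. For a vertex $t$, called the *root*, let $p_t=M^{-1}b_t$, with one of two choices:

* **Reverse:** $b_t=\alpha d(t)e_t$, so $p_t(v)=\pi(v,t)$.
* **Forward:** $b_t=\alpha e_t$, so $p_t(v)=\pi(t,v)/d(v)=\pi(v,t)/d(t)$.

To *maintain* $p_t$ is to store, after every update, the nonzero entries of a vector $x_t$ with $\|x_t-p_t\|_\infty\le\varepsilon$. These are the two error guarantees of [ZLG]. The *residual* is $r_t=b_t-Mx_t$.

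As in [ZLG], we count arithmetic operations and do not charge for reading $G_0$.

### Previous results

The main theorem of Zhang, Lofgren and Goel [ZLG] maintains the reverse vector of a uniformly random root in expected total time
$$O\!\left(\frac k\alpha+\frac{k}{n\alpha^2\varepsilon}+\frac{m}{n\alpha\varepsilon}\right).$$
It covers arbitrary undirected updates, and directed graphs whose edges arrive in random order. Their bound for a random forward vector in an undirected graph is $O(k/\alpha^2+k/(n\alpha^2\varepsilon)+1/(\alpha\varepsilon))$.

For a fixed source and constant $\alpha$, Ohsaka, Maehara and Kawarabayashi [OMK] use $O(1/\varepsilon)$ amortized iterations per update.

Storing random walks [BCG] maintains all vectors of an undirected graph in $\tilde O(1/(\alpha^2\varepsilon^2))$ time per update against an oblivious adversary; see [ZLG, J+]. Jayaram et al. [J+] also prove strong lower bounds for directed graphs under adversarial updates.

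Peng, Sachdeva, Zhang and Zhao [PSZZ, §8] deterministically maintain the reverse vectors of all targets together under edge deletions. They use reverse push with buffered corrections that keep residuals nonnegative.

For one forward vector in a static graph, the push bound $O(1/(\alpha\varepsilon))$ of [ACL] was improved in [WY, CWY, Z]. Li, Xu, Yang and Zhou [LXYZ] then reached $\varepsilon^{-1-o(1)}$, treating linear solves as exact. These results do not handle updates.

### New results

Let $L=\log_2(2n/(\alpha\varepsilon))$. We write $\Lambda$ for a factor of the form
$$\Lambda=L^{O(1)}\exp\!\Big(O\big(\sqrt{\log(1/\alpha)\,\log L}\big)\Big).$$
For every fixed $c>0$, this is at most $\alpha^{-c}L^{O(1)}$.

**Theorem 1.** Under arbitrary insertions and deletions, all $n$ reverse vectors can be maintained in expected total time
$$\Lambda\cdot\left(\frac m\varepsilon+\frac{k}{\alpha\varepsilon}\right).$$
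The same holds for all $n$ forward vectors, with $m$ replaced by $n$. The estimates are always correct, and the updates may be chosen adaptively.

Call an algorithm a *push algorithm* if it increases an entry $x_t(v)$ only by a step that costs $\Omega(d(v))$ and leaves $r_t(v)\ge0$. The reverse algorithm of [ZLG] is an example.

**Theorem 2.** Let $\alpha\le1/2$ and $\varepsilon\le1/300$. For every $n\ge C(1/\alpha+1/\varepsilon)$, where $C$ is an absolute constant, there is an $n$-vertex graph with $O(n)$ edges and an arbitrarily long update sequence such that:

* **(a)** Maintaining all reverse vectors takes $\Omega(1/(\alpha\varepsilon))$ time per update. If $\varepsilon\le\alpha/600$, the same holds for all forward vectors.
* **(b)** A push algorithm for all reverse vectors takes $\Omega(1/(\alpha^2\varepsilon))$ amortized time per update.

Thus the update time in Theorem 1 is optimal up to $\Lambda$, and push algorithms cannot attain it for small $\alpha$. The next result has no extra factors and covers both models of [ZLG].

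**Theorem 3.** A deterministic push algorithm maintains all reverse vectors in total time
$$O\!\left(\frac m{\alpha\varepsilon}+\frac k{\alpha^2\varepsilon}\right).$$
The same holds for forward vectors with $m$ replaced by $n$. The reverse bound also holds in expectation for a directed graph whose $m+k$ edges arrive in uniformly random order, the first $m\ge n$ of them forming $G_0$.

For constant $\alpha\le 1/2$, the undirected update time is therefore $\Theta(1/\varepsilon)$. In view of [PSZZ], we claim no novelty for the undirected deletion-only case of Theorem 3.

In Theorems 1 and 3, a single uniformly random root, independent of the updates, costs $O(k)$ plus a $1/n$ fraction of the stated bound. For monotone sequences the root need not be random.

**Theorem 4.** Suppose the updates are all insertions or all deletions. Fix any root $t$. Let $\Delta=1$ in the forward case, and let $\Delta$ be the largest degree of $t$ in the reverse case. Put
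$$X=\frac\Delta\varepsilon+\frac{\sqrt{k\Delta}}{\alpha\varepsilon}.$$
Then $p_t$ can be maintained in expected time $O(k)+\Lambda X$, or deterministically in time $O(k+X/\alpha)$. For constant $\alpha$, the latter is $O(k+\Delta/\varepsilon^2)$.

### Method and credit

An update creates only $O(1)$ residual mass, summed over all roots. We spread this mass to density about $\alpha\varepsilon$ in time almost linear in the volume that receives it.

Using linear solves on active sets comes from [WY]. Recursing on small sets of high residual, and charging large solves to multiplicative growth, appears in [LXYZ]. We do not claim the static almost-linear bound as new. Section 3 gives a short independent proof of the version we need, which allows signed residuals and inexact solves.

Our schedule of repairs adapts the logarithmic method [BS] and graded density thresholds [IKR]. Keeping a positive residual on the support is an idea from $\ell_1$-regularized PageRank [F+]. The potential in Section 5 is a recentred version of the one in [ZLG].

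## 2. Preliminaries

Vector inequalities are entrywise. We write $f_+=\max(f,0)$, $f_-=\max(-f,0)$ and $\operatorname{vol}(S)=\sum_{v\in S}d(v)$. The principal submatrix of $M$ on $S$ is $M_S$. Vectors on $S$ are extended by zero.

The following facts are immediate; the third in (1) follows from the Neumann series.
$$M\mathbf 1=\alpha d,\qquad M_S\mathbf 1\ge\alpha d_S,\qquad M_S^{-1}\ge D_S^{-1}\ \text{ entrywise}.\tag{1}$$
$$z\ge0\text{ and }z(v)=0\ \Longrightarrow\ (Mz)(v)\le0.\tag{2}$$
$$y^\top Mz=\alpha\sum_v d(v)y(v)z(v)+\beta\sum_{uv\in E}(y(u)-y(v))(z(u)-z(v)).\tag{3}$$
By (3), the eigenvalues of every $M_S$ lie in $[\alpha,2n]$.

The *load* on root $t$ of an update of edge $uv$ is $\lambda=p_t(u)+p_t(v)$, evaluated before the update. Let $W_t$ be the total load on $t$. Let $\kappa_t=\|b_t\|_1/\alpha$ in $G_0$, which is $d(t)$ or $1$. Define
$$C_t=\frac{\kappa_t+W_t/\alpha}{\varepsilon}.$$
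In both cases $\sum_t p_t(v)\le1$ for every $v$. Hence
$$\sum_tW_t\le2k,\qquad \sum_t\kappa_t=2m\ \text{(reverse)}\quad\text{or}\quad n\ \text{(forward)}.\tag{4}$$
Our two algorithms will spend $\Lambda C_t$ and $O(C_t/\alpha)$ time on root $t$.

**Lemma 5.** Suppose $x\ge0$ and $r=b_t-Mx\ge0$.

1. We have $x\le p_t$ and $D^{-1}r\le p_t$. If $r\le\alpha\varepsilon d$, then $p_t-x\le\varepsilon\mathbf 1$.
2. With $x$ fixed, an update of $uv$ with load $\lambda$ changes $b_t$ and $r$ only at $u$ and $v$. The changes have $\ell_1$ norm at most $\lambda$ and $3\lambda$, respectively.

*Proof.* Part 1 follows from $p_t-x=M^{-1}r$ and (1).

The vector $b_t$ changes only in the reverse case with $t\in\{u,v\}$, and then by $\alpha\le\pi(t,t)\le\lambda$. The entry $(Mx)(u)$ changes by $|x(u)-\beta x(v)|\le\lambda$, and likewise at $v$. ∎

We use one external result.

**Linear solver [ST].** Let $N$ be a positive definite, symmetric, diagonally dominant matrix with $s$ nonzero entries. Given $q$ and $\xi\in(0,1)$, one can compute $\tilde z$ in expected time $O(s\log^{O(1)}(2s)\log(2/\xi))$ such that, with probability at least $1/2$,
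$$\|\tilde z-N^{-1}q\|_N\le\xi\|N^{-1}q\|_N,\qquad\text{where }\|z\|_N^2=z^\top Nz.$$

## 3. Spreading residual mass

In this section the graph is fixed. For a signed vector $f$ and $\theta\ge0$, define the *excess*
$$E_f(\theta)=\|(f-\theta d)_+\|_1.$$
For $\theta'<\theta$ we have
$$\operatorname{vol}\{v:f(v)\ge\theta d(v)\}\le E_f(\theta')/(\theta-\theta').\tag{5}$$

We assume that an entry of $f$ can be read or changed in $O(L)$ time. The positive entries are kept in a balanced tree ordered by $f(v)/d(v)$, with subtree sums of $f$ and $d$. This gives $E_f(\theta)$ in $O(L)$ time and lists the set in (5) in $O(L)$ time per vertex.

A *move* is a vector $z\ge0$. It replaces $f$ by $f'=f-Mz$. It is *$\theta$-legal* if $f'\ge\theta d$ on $\operatorname{supp}z$. Such a move is also legal for every smaller threshold.

**Lemma 6.** A $\theta$-legal move satisfies
$$f'\ge\min(f,\theta d),\qquad E_{f'}(\theta)\le E_f(\theta)-\alpha d^\top z.$$
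The sum of consecutive $\theta$-legal moves is $\theta$-legal.

*Proof.* The first inequality holds on $\operatorname{supp}z$ by legality and elsewhere by (2). So the negative part of $f-\theta d$ does not grow. The sum of its entries falls by $\mathbf 1^\top Mz=\alpha d^\top z$, which gives the second inequality. By the first inequality, once $f(v)\ge\theta d(v)$ holds, later legal moves preserve it. ∎

The next lemma shows that a linear solve must substantially increase the accumulated move at most of the places that hold residual mass.

**Lemma 7.** Let $y,\nu\ge0$ be supported on $S$, with $\|(My)_+\|_1\le\mu$. Let $z\ge M_S^{-1}\nu$. For $a,c>0$, the set
$$R=\{v:y(v)\ge a,\ z(v)\le ca\}$$
satisfies $\nu(R)\le c\mu$.

*Proof.* Put $\phi=\min(y,a)$. Both $\phi$ and $y-\phi$ are nonnegative nondecreasing functions of $y$. So (3) gives
$$\phi^\top M\phi\le\phi^\top My\le a\mu.$$
Let $\rho$ be the restriction of $\nu$ to $R$. Then $M_S^{-1}\rho\le z$. By Cauchy–Schwarz,
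$$(a\nu(R))^2=(\rho^\top\phi)^2\le(\rho^\top M_S^{-1}\rho)(\phi^\top M\phi)\le ca\,\nu(R)\cdot a\mu.\qquad∎$$

**Proposition 8.** Suppose $E_f(\theta)\le\mu$, where $0<\delta\le\mu$ and $\log(\mu/\delta)=O(L)$. There is a procedure $\mathrm{Spread}(f,\theta,\delta,\mu)$ that makes only $(\theta+\delta)$-legal moves and ends with $E_f(\theta+\delta)\le\mu/4$. Its expected time is $\Lambda\mu/\delta$.

*Proof.* Shifting all thresholds by $\theta$, we may assume $\theta=0$. Fix an integer $1\le h\le L$ and set
$$B=2\alpha^{-1/h},\quad\gamma=\frac1{4h},\quad\theta_j=\delta B^j,\quad\mu_j=(h-j)\gamma\mu,\quad K_j=\frac\mu{\theta_j}.$$
The procedure calls Level$(0)$, defined recursively as follows.

* **Level$(h)$.** While some $v$ has $f(v)>\theta_hd(v)$, make the move $(f(v)/d(v)-\theta_{h-1})e_v$.
* **Level$(j)$, for $j<h$.** Repeat the following: call Level$(j+1)$; if $E_f(\theta_j)\le\mu_j$, return; otherwise call Solve$(j)$.
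* **Solve$(j)$.** Let $S=\{v:f(v)\ge\theta_jd(v)\}$ and $q=(f-\theta_jd)_S$. Write $z^*=M_S^{-1}q$ and $a_0=\gamma\theta_j/4$. Make a $\theta_j$-legal move $z$, supported on $S$, with $z\ge z^*-(a_0/2)\mathbf 1$.

For $j<h$, every move made within Level$(j)$ is $\theta_j$-legal. Hence $E_f(0)\le\mu$ throughout. By (5), each set $S$ in Solve$(j)$ has $1\le\operatorname{vol}(S)\le K_j$. Every call of Level$(j)$ returns with $E_f(\theta_j)\le\mu_j$, and $\mu_0=\mu/4$. It remains to implement Solve and bound the time.

*Implementing Solve.* Put $\eta=a_0/4$. We compute $\tilde z$ with
$$\|M_S\tilde z-q\|_\infty\le\alpha\eta.$$
A successful call to the linear solver gives $\|M_S\tilde z-q\|_2\le\xi\mu\sqrt{2n/\alpha}$, so $\log(1/\xi)=O(L)$ suffices. We check the required inequality and repeat on failure.

Take $z=(\tilde z-\eta\mathbf 1)_+$ on $S$. By (1), $\|\tilde z-z^*\|_\infty\le\eta$, so $z\ge z^*-2\eta\mathbf 1$. On $\operatorname{supp}z$, (2) and (1) give
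$$M_Sz\le M_S(\tilde z-\eta\mathbf 1)\le q.$$
So the move is legal. The expected cost is $K_jL^{O(1)}$.

*Counting solves.* Fix one call of Level$(j)$ with $j<h$. Let $y$ be the sum of all moves made so far in this call, including its subcalls. Since $y$ is $\theta_j$-legal, (2) and Lemma 6 give
$$\operatorname{supp}y\subseteq\{v:f(v)\ge\theta_jd(v)\},\qquad\|(My)_+\|_1\le\mu,\qquad\|y\|_\infty\le\mu/\alpha.$$
Let $Q=\lceil\log_2(1+16h\mu/(\alpha\delta))\rceil=O(L)$. Then $1+y(v)/a_0\le2^Q$ for all $v$. The potential
$$\Psi=\sum_vd(v)\log_2\big(1+y(v)/a_0\big)$$
is nondecreasing and lies in $[0,QK_j]$.

Just before a call of Solve$(j)$, put
$$\nu=\min\{(f-\theta_jd)_+,\ (\theta_{j+1}-\theta_j)d\}.$$
Then
$$\|\nu\|_1=E_f(\theta_j)-E_f(\theta_{j+1})>\gamma\mu,\qquad z^*\ge M_S^{-1}\nu\ge D^{-1}\nu.$$
Set $c=\gamma/(4Q)$. Call $v\in S$ *bad* if either

1. $z^*(v)\le a_0$, or
2. $y(v)\ge a$ and $z^*(v)\le ca$ for some $a=2^ia_0$ with $0\le i<Q$.

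Vertices of the first kind have $\nu$-mass at most $a_0K_j=\gamma\mu/4$. By Lemma 7, those of the second kind have $\nu$-mass at most $Qc\mu=\gamma\mu/4$. The remaining vertices of $S$, called *good*, have $\nu$-mass at least $\gamma\mu/2$. Since $\nu\le\theta_{j+1}d$, their volume is at least $\gamma K_j/(2B)$.

Let $v$ be good. Then $z^*(v)>a_0$. If $y(v)\ge a_0$, taking $a\in(y(v)/2,y(v)]$ also shows $z^*(v)>cy(v)/2$. Therefore
$$z(v)\ge\frac{z^*(v)}2\ge\frac c4\max\{y(v),a_0\}\ge\frac c8\,(y(v)+a_0).$$
The solve thus raises $\Psi$ by at least $(c/8)\cdot\gamma K_j/(2B)$. So one call of Level$(j)$ invokes Solve$(j)$ at most
$$N=64BQ^2/\gamma^2=O(Bh^2L^2)$$
times.

*Total time.* There are at most $(N+1)^j$ calls of Level$(j)$. All solves together cost
$$\sum_{j<h}(N+1)^{j+1}K_jL^{O(1)}\le BL^{O(h)}\mu/\delta.$$
A move at $v$ in Level$(h)$ lowers $E_f(0)$ by at least $\alpha d(v)\theta_h/2\ge\delta d(v)$. So these moves cost $O(L\mu/\delta)$ in total. At each level, the number of calls is at most one more than the total number of solves, so the remaining overhead is absorbed.

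The time is $\alpha^{-1/h}L^{O(h)}\mu/\delta$. Take $h=\lceil\sqrt{\log(1/\alpha)/\log L}\,\rceil$. ∎

## 4. Proof of Theorem 1

### When to spread

Put $\tau=\alpha\varepsilon/2$. Choose an integer $\ell=O(L)$ such that $\delta=\tau/(2\ell+2)$ satisfies $2^\ell\delta\ge2n^2$. Set $\sigma_i=2^{\ell-i}\delta$ for $0\le i\le\ell$.

The following procedure requires $E_f(0)\le\sigma_0$.

**Sweep$(f)$.** Find the least $i\in\{1,\dots,\ell\}$ with $E_f(i\delta)>\sigma_i$. If there is none, do nothing. Otherwise call $\mathrm{Spread}(f,(j-1)\delta,\delta,\sigma_{j-1})$ for $j=i,\dots,\ell$ in order. We say that this sweep has *rank* $i$ and *size* $\sigma_i$.

The first call meets its precondition by the minimality of $i$. Call $j$ establishes $E_f(j\delta)\le\sigma_j/2$. This supplies the next precondition, and later calls preserve it.

Every sweep, including one that does nothing, ends with $E_f(\ell\delta)\le\delta$. Hence it ends with
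$$f\le(\ell+1)\delta d=\tau d/2.\tag{6}$$

A sweep of rank $i$ takes expected time $O(\Lambda\sigma_i/\delta)$. Its total move $y$ is $i\delta$-legal. By Lemma 6 and (5),
$$\operatorname{vol}(\operatorname{supp}y)\le2\sigma_i/\delta.\tag{7}$$

Between sweeps, $f$ and the graph may change in other ways. Say that such a change has *inflow* at most $I\ge0$ if it raises $E_f(\theta)$ by at most $I$ for every $\theta\in[0,\tau]$. Count the initial value of $E_f(0)$ as inflow too.

**Lemma 9.** If the total inflow is $J$, the sizes of all sweeps sum to at most $2\ell J$.

*Proof.* Fix $i$. A sweep of rank at most $i$ ends with $E_f(i\delta)\le\sigma_i/2$. A sweep of larger rank does not increase this quantity. So each sweep of rank $i$ requires inflow at least $\sigma_i/2$ since the last sweep of rank at most $i$, or since the start. These periods are disjoint, so the sizes of rank-$i$ sweeps sum to at most $2J$. ∎

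### The invariant

Fix a root and omit its subscript. We maintain
$$x\ge0,\qquad r\le\tfrac32\tau d,\qquad r\ge\tfrac12\tau d\ \text{ on }\operatorname{supp}x.\tag{I}$$
Whenever $x\ge0$, (2) gives $r\ge0$ outside $\operatorname{supp}x$. By Lemma 5, (I) therefore implies $0\le p_t-x\le\varepsilon\mathbf 1$.

Define
$$f=r-\tau d,\qquad g(v)=\begin{cases}-f(v)&\text{if }x(v)>0,\\-f_+(v)&\text{if }x(v)=0.\end{cases}$$
Then (I) says that $x\ge0$, $f\le\tau d/2$ and $g\le\tau d/2$.

We store the nonzero entries of $x$ and $r$. We keep the trees of Section 3 for the positive entries of $f$ and $g$. Other entries of $f$ and $g$ are computed on demand, and entries modified during a sweep are stored temporarily.

**Repair** has two steps.

* **Down.** Run Sweep$(g)$ and let $y$ be its total move. Set $x\leftarrow(x-y)_+$.
* **Up.** Run Sweep$(f)$ and let $y$ be its total move. Set $x\leftarrow x+y$.

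After each step, recompute $r,f,g$ on $\operatorname{supp}y$ and its neighbours from the change in $x$. By (7), this cost is dominated by that of the sweep.

Repair is only called with $0\le x\le\mathbf 1$, and Down preserves these bounds. They imply $|r|\le d$ and $|f|,|g|\le2d$. So both sweeps meet their precondition.

The truncation in Down can create new excess in $f$. The next lemma bounds that excess. It also shows that Up creates none in $g$, so the two steps do not feed each other.

**Lemma 10.** Let primes denote values after the step in question.

1. In Down, $g'_+\le(g-My)_+$.
2. Down has inflow at most $\tau\operatorname{vol}(\operatorname{supp}y)$ for $f$.
3. In Up, $g'_+\le g_+$.

*Proof.* For Down, put $w=(y-x)_+$, $\tilde f=f+My$ and $\tilde g=g-My$. Then $x'=x-y+w$ and $f'=\tilde f-Mw$.

We have $\tilde f+\tilde g=f+g\le0$, with equality on $\operatorname{supp}x$. The move $y$ is $0$-legal for $g$. So $\tilde g\ge\min(g,0)=-f_+$ everywhere, and $\tilde g\ge0$ on $\operatorname{supp}y$. It follows that
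$$\tilde f\le f_+\ \text{ everywhere},\qquad\tilde f\le0\ \text{ on }\operatorname{supp}y.\tag{8}$$

*Part 1.* If $x'(v)=0$, then $g'(v)\le0$. Otherwise $x(v)>0$ and $w(v)=0$. By (2),
$$g'(v)=-\tilde f(v)+(Mw)(v)\le\tilde g(v).$$

*Part 2.* By (8), $f'\le f_++(Mw)_-$. So the inflow is at most $\|(Mw)_-\|_1$. Since $\mathbf 1^\top Mw\ge0$, this is at most $\|(Mw)_+\|_1$.

Outside $\operatorname{supp}w$ we have $Mw\le0$. On $\operatorname{supp}w\subseteq\operatorname{supp}y$ we have $x'=0$, hence $r'\ge0$ and $f'\ge-\tau d$. There (8) gives $Mw=\tilde f-f'\le\tau d$. Summing proves the claim.

*Part 3.* On $\operatorname{supp}y$, legality gives $f'\ge0$, so $g'\le0$. Elsewhere $x'=x$ and $f'\ge f$, so $g'\le g$. ∎

By (6) and parts 1 and 3, Repair establishes (I). We initialize by setting $x=0$ and calling Repair.

### Processing an update

Call root $t$ *affected* by an update of $uv$ if, before the update,
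$$r_t(w)\ge\tau d(w)/2\quad\text{for some }w\in\{u,v\}.$$
For each vertex $w$, keep the roots with $r_t(w)\ne0$ in a balanced tree ordered by $r_t(w)$. This lists the affected roots in $O(L)$ time each, plus $O(L)$ per update. With only one root, store $r$ in an array and test it in $O(1)$ time.

For each affected root, we adjust $r,f,g$ at $u$ and $v$ and call Repair.

An unaffected root needs no work. By (I), it has $x(u)=x(v)=0$. Its vector $b_t$ does not change, because in the reverse case $t\in\{u,v\}$ would give $r(t)\ge\alpha d(t)$. So $r$ does not change. A degree falls by at most half, so $f<0$ and $g=0$ at both endpoints before and after the update. Thus (I) persists, the trees remain valid, and there is no inflow.

### Running time

By Lemma 5, an affected root has load $\lambda\ge\tau/2$. Charge its $O(L^2)$ overhead for the update to $\lambda/\tau$. Again by Lemma 5, the update has inflow at most $3\lambda+4\tau\le11\lambda$ for each of $f$ and $g$. The term $4\tau$ accounts for the two degree changes.

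Initially $g\le0$. By Lemma 10, Repair gives $g$ no inflow. So its total inflow is at most $11W_t$. By Lemma 9, the Down sweeps have total size at most $22\ell W_t$.

The vector $f$ has initial inflow at most $\alpha\kappa_t$, and inflow at most $11W_t$ from updates. By (7) and Lemma 10, its inflow from Down steps is at most
$$\frac{2\tau}\delta\cdot22\ell W_t=O(\ell^2W_t).$$

Apply Lemma 9 to $f$. All sweeps for this root have total size $O(\ell^3(\alpha\kappa_t+W_t))$. Their expected time is
$$O\!\left(\Lambda\ell^4\,\frac{\alpha\kappa_t+W_t}{\tau}\right),$$
which is $\Lambda C_t$ after absorbing $\ell^4$ into $\Lambda$. Summing over the roots with (4) gives the stated bounds.

Randomness is used only in the linear solver, whose answers are checked. The bounds on the numbers and sizes of solves hold for every execution. With fresh randomness in each solve, the theorem therefore holds for adaptive updates. ∎

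## 5. Proof of Theorem 3

Here the graph may be directed, in which case $d$ is the out-degree. A vertex with no outgoing edge is given a temporary loop. Put
$$P=D^{-1}A,\qquad R=(I-\beta P)^{-1}\ge0,\qquad\hat r_t=D^{-1}r_t.$$
Then $p_t-x_t=R\hat r_t$ and $R\mathbf 1=\mathbf 1/\alpha$. As before, $\tau=\alpha\varepsilon/2$.

**Algorithm.** Start from $x_t=0$. Initially and after each update, apply these steps until neither applies:

* If $\hat r_t(v)>2\tau$, increase $x_t(v)$ by $\tau$.
* If $\hat r_t(v)<0$, decrease $x_t(v)$ by $\tau$.

The second condition implies $x_t(v)>0$, so all entries remain nonnegative multiples of $\tau$. At termination $0\le p_t-x_t\le\varepsilon\mathbf 1$. In particular, $\sum_tx_t(v)\le1$.

**Implementation.** Store $x_t(v)$ and $s_t(v)=(Ax_t)(v)$ in lazily initialized arrays. Let $c=d$ in the undirected case and $c=\mathbf 1+d^{\rm in}$ in the directed case, ignoring temporary loops. A step at $v$ costs $O(c(v))$, including queuing the entries to be rechecked. For a single root, an edge update needs only $O(1)$ further work.

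For all roots, keep the lists $X(v)=\{t:x_t(v)>0\}$. Each has size at most $1/\tau$ when an update arrives. An update of the arc $u\to v$ changes $s_t(u)$ only for $t\in X(u)\cup X(v)$. A step at $u$ can then apply only if $t=u$, or $t\in X(u)$, or $s_t(u)>2\tau d(u)$.

To find roots of the last kind, keep a reference degree $\bar d(u)$ within a factor two of $d(u)$, and the list
$$Y(u)=\{t:s_t(u)\ge\tau\bar d(u)\}.$$
It contains all such roots. Its size when scanned is at most $2/\tau$, since $\sum_ts_t(u)\le d(u)$.

When the degree leaves the permitted range, reset $\bar d(u)=d(u)$ and rebuild $Y(u)$ from the lists $X$ of the out-neighbours. This costs $O(d(u)/\tau)$ and follows $\Omega(d(u))$ updates at $u$. So the overhead is $O(1/\tau)$ amortized per update.

**Potential.** Let $\Phi^\top=c^\top R$ and $\psi(a)=|a-\tau|-\tau$. The function $\psi$ is 1-Lipschitz and satisfies $|\psi(a)|\le|a|$. Define
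$$\Psi_t=\sum_v\Phi(v)\,\psi(\hat r_t(v)).$$
A step at $v$ changes $\hat r_t$ by $\mp\tau(e_v-\beta Pe_v)$. The $e_v$ term lowers $\Psi_t$ by $\tau\Phi(v)$. The other term raises it by at most $\tau\beta\Phi^\top Pe_v$. The net decrease is at least $\tau c(v)$.

Initially $\Psi_t\le\Phi^\top\hat r_t=c^\top p_t$. Whenever $\hat r_t\ge0$, we have $\Psi_t\ge-\Phi^\top\hat r_t\ge-c^\top p_t$. It remains to bound the increases caused by updates.

**Undirected graphs.** Here $\Phi=d/\alpha$ and $c^\top p_t=\|b_t\|_1/\alpha$. By Lemma 5, the latter never exceeds $\kappa_t+W_t/\alpha$.

At an endpoint of the updated edge, with primes for the new values,
$$|d'\psi(\hat r')-d\psi(\hat r)|\le d'|\hat r'-\hat r|+\hat r\le|r'-r|+2\hat r.$$
By Lemma 5, an update of load $\lambda$ therefore raises $\Psi_t$ by at most $5\lambda/\alpha$. All steps for root $t$ cost
$$O\big((\kappa_t+W_t/\alpha)/\tau\big)=O(C_t/\alpha).$$
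Now use (4).

**Directed graphs.** Inserting $u\to v$ gives $c'=c+e_v$ and $P'=P+e_u\omega^\top$, where $\|\omega\|_1\le2/d'(u)$. Hence
$$\hat r'_t=\hat r_t+\beta(\omega^\top x_t)e_u,\qquad(\Phi'-\Phi)^\top=(e_v+\beta\Phi'(u)\omega)^\top R.$$

Since $\sum_tx_t\le\mathbf 1$, the change of residuals raises $\sum_t\Psi_t$ by at most $\Phi'(u)\|\omega\|_1$. Since $|\psi(\hat r_t)|\le\hat r_t$ and $\sum_tR\hat r_t\le\mathbf 1$, the change of weights raises it by at most $1+\Phi'(u)\|\omega\|_1$. The total increase is at most
$$1+4\Phi'(u)/d'(u).$$

Condition on the set of $m'\ge n$ edges now present. The last edge is uniform among them, so
$$\mathbb E\,\frac{\Phi'(u)}{d'(u)}\le\frac{\|\Phi'\|_1}{m'}=\frac{n+m'}{\alpha m'}\le\frac2\alpha.$$
Also $\sum_tc^\top p_t=\|c\|_1=O(m+k)$ at all times. The expected total cost is $O((m+k/\alpha)/\tau)$, as claimed. ∎

## 6. Proof of Theorem 4

For a single root, our algorithms take time $O(k)+\Lambda C_t$ and $O(k+C_t/\alpha)$. Since $\kappa_t\le\Delta$, it suffices to prove
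$$W_t\le\sqrt{12k\Delta}.$$

List the graphs in increasing order as $H_0\subset\dots\subset H_k$, reversing time in the case of deletions. Let $M_i$ be the matrix of $H_i$ and $d_i$ the degree of $t$ in $H_i$. Put $q_i=\alpha M_i^{-1}e_t$ and $a_i=q_i(t)$. Then $0\le a_i\le1/d_i$.

Suppose $H_i=H_{i-1}+uv$. Expanding the right side verifies the identity
$$\alpha(a_{i-1}-a_i)=q_i^\top(M_i-M_{i-1})q_i+(q_{i-1}-q_i)^\top M_{i-1}(q_{i-1}-q_i).$$
For every $z$,
$$z^\top(M_i-M_{i-1})z=z(u)^2+z(v)^2-2\beta z(u)z(v)\ge\alpha\big(z(u)^2+z(v)^2\big).$$
Also $M_{i-1}\succeq\alpha I$. Therefore
$$a_{i-1}-a_i\ge\sum_{w\in\{u,v\}}\Big(q_i(w)^2+(q_{i-1}(w)-q_i(w))^2\Big)\ge\frac14\big(q(u)+q(v)\big)^2$$
for both $q=q_{i-1}$ and $q=q_i$.

In the forward case, the squares of the loads thus sum to at most $4a_0\le4$.

In the reverse case, $p_t=d_iq_i$ in $H_i$. So the squares of the loads sum to at most
$$4\sum_id_i^2(a_{i-1}-a_i)\le4d_0^2a_0+4\sum_i(d_i^2-d_{i-1}^2)a_{i-1}\le4d_0+12(d_k-d_0)\le12\Delta.$$
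The middle step uses $d_i+d_{i-1}\le3d_{i-1}$. Cauchy–Schwarz completes the proof. ∎

## 7. Proof of Theorem 2

Let
$$a=\lfloor1/\alpha\rfloor,\qquad N=\lfloor1/(300\varepsilon)\rfloor,\qquad h=\lceil1/(\alpha N)\rceil.$$
Take a star with centre $u$ and $a$ leaves. Take a separate complete bipartite graph between $h$ hubs and a set $T$ of $N$ vertices, and let $v$ be one hub. Add a disjoint path to reach $n$ vertices. The updates alternately insert and delete $uv$.

Without $uv$, a walk from the star never reaches $T$.

With $uv$ present, let $y_T,y_v,y_u,y_{\rm leaf}$ be the probabilities of stopping in $T$, starting from the indicated kind of vertex. From a hub other than $v$ this probability is $\beta y_T$, and $y_v\ge\beta y_TN/(N+1)$. Since $hN\ge1/\alpha$,
$$y_T\ge\alpha+\beta^2\Big(1-\frac1{h(N+1)}\Big)y_T\ge\alpha+\beta^3y_T.$$
So $y_T\ge1/3$ and $y_v\ge1/12$.

On the star,
$$y_{\rm leaf}=\beta y_u,\qquad\big(1+a(1-\beta^2)\big)y_u=\beta y_v.$$
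As $a(1-\beta^2)\le2$, we get $y_u\ge1/72$ and $y_{\rm leaf}\ge1/144$. By symmetry, every leaf $s$ of the star and every $t\in T$ satisfy
$$\pi(s,t)\ge\frac1{144N}>2\varepsilon.$$

**(a)** Each update must change the estimates of all $aN=\Omega(1/(\alpha\varepsilon))$ such pairs. If $\varepsilon\le\alpha/600$, then $h=1$ and the vertices of $T$ have degree one. So the same argument applies to forward vectors.

In that case each leaf's own forward and reverse vectors need $\Omega(1/\varepsilon)$ changes per update. Thus monotonicity cannot be dropped from Theorem 4.

**(b)** Fix $t\in T$ and an insertion. Let $p^-$ and $p$ be its reverse vectors before and after the insertion. By symmetry, both are at most $1/N$ at $u$ and $v$. Elsewhere $p^--p=\beta P(p^--p)$, so a positive maximum of $p^--p$ is attained at $u$ or $v$.

Consequently $x_t\le p+(2/N)\mathbf 1$ when the insertion occurs. A push at $w$ leaves
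$$x_t(w)\le\alpha\mathbf 1_{w=t}+\beta(Px_t)(w),$$
which preserves that bound. So $x_t(v)\le3/N$ while the insertion is processed.

Let $Z$ be the maximum of $0$ and the entries of $x_t$ on the star. A push at a leaf cannot raise $Z$. A push at $u$ raises it by at most $3/(N(a+1))$.

But $Z$ must rise from at most $\varepsilon$ to at least $1/(72N)-\varepsilon$, a gain of $\Omega(1/N)$. This takes $\Omega(a)$ pushes at $u$, each of cost $\Omega(a)$. Summing over $t\in T$ gives $\Omega(a^2N)=\Omega(1/(\alpha^2\varepsilon))$ per insertion. ∎
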